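\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Breaking of all small periodic waves in\\ Whitham-type equations with a converging current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an arbitrarily weak steady current $U$ forces small waves to break in the periodic equation
\[
v_t+\bigl(U(x)v+Lv+\tfrac12v^2\bigr)_x=0,
\]
where $L$ is the Whitham operator, the homogeneous multiplier $|\mathrm D|^{-1/2}$, or a similar operator. When $U$ is sinusoidal, \emph{every} nonzero smooth solution with zero mean and small $L^2$ norm breaks. The lifespan is at most logarithmic in the inverse size of the data, and waves of small amplitude are still small when they break. For a generic weak current that changes sign, the same holds for small multiples of all data outside a proper closed subspace. The proof does not follow the solution through its strongly nonlinear stage. It uses a cubic virial functional and a trilinear inequality with an explicit constant to show that the energy of a smooth wave cannot keep pace with the mass that it draws from the current.
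\end{abstract}

\section{Introduction}

\subsection{Main result}

This paper is about singularity formation from small data in
\begin{equation}\label{eq:main}
v_t+\bigl(U(x)v+Lv+\tfrac12v^2\bigr)_x=0,\qquad x\in\T:=\R/2\pi\Z .
\end{equation}
Here $U$ is a given smooth function, the current. The Fourier multiplier $L$ has an even, positive symbol $m$ on $\Z\setminus\{0\}$ with
\begin{equation}\label{eq:symbol}
m(k)=|k|^{-1/2}+O(k^{-2}).
\end{equation}
This covers the Whitham symbol $\sqrt{\tanh(hk)/k}$ at any depth $h$, the deep-water symbol $|k|^{-1/2}$ and the Bessel symbol $(1+k^2)^{-1/4}$. Other periods reduce to $2\pi$ by scaling. For the Whitham symbol, the linear part of \eqref{eq:main} has the Doppler-shifted dispersion relation of gravity waves on a current.

All solutions below are real, smooth and of zero mean. We say that a solution with maximal time of existence $T_*$ \emph{breaks} if
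\[
T_*<\infty,\qquad \sup_{0\le t<T_*}\|v(t)\|_\infty<\infty,\qquad \liminf_{t\nearrow T_*}\ \min_x v_x(t,x)=-\infty .
\]

\begin{theorem}[All small waves break]\label{thm:all}
Let $U(x)=-\lambda\sin x$ with any $\lambda>0$. There are $\delta,c,C>0$ such that, for every smooth $f\ne0$ with zero mean and $\|f\|_2\le\delta$, the solution of \eqref{eq:main} with $v(0)=f$ breaks. Moreover,
\[
T_*\le C\log\frac1{\|f\|_2}\qquad\text{and}\qquad \sup_{0\le t<T_*}\|v(t)\|_\infty\le C\bigl(\|f\|_\infty+\|f\|_2^c\bigr).
\]
\end{theorem}

The phenomenon is not tied to the shape of the current.

\begin{theorem}[General weak currents]\label{thm:general}
Let $U_0\in C^\infty(\T)$ satisfy $U_0(0)=0$ and $U_0'(0)<0$, and suppose that $U_0'(x)>U_0'(0)$ at every other zero $x$ of $U_0$. Let $U=\varepsilon U_0$ with $\varepsilon>0$ sufficiently small. Then the zero-mean functions in $L^2(\T)$ contain a proper closed subspace $Z$ with the following property. If $f\notin Z$ is smooth with zero mean, the solution with $v(0)=\delta f$ breaks for all sufficiently small $\delta>0$, and
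\[
T_*\eqsim\log(1/\delta),\qquad \sup_{0\le t<T_*}\|v(t)\|_\infty\lesssim\delta^{c}\quad\text{for some }c>0 .
\]
\end{theorem}

\begin{remark}
We write $X\lesssim Y$ for $X\le CY$, and $X\eqsim Y$ if also $Y\lesssim X$. Constants may depend on $m$ and $U$, and in Theorem~\ref{thm:general} on $f$. Up to translation, the hypothesis on $U_0$ holds on an open dense set of sign-changing currents.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:all}, the function $u=U+v$ solves
\[
u_t+(Lu+\tfrac12u^2)_x=(LU+\tfrac12U^2)_x .
\]
Thus the Whitham equation with an arbitrarily small, analytic, time-independent force has a small steady state near which every other smooth zero-mean solution breaks. Our method needs $U\neq0$, and it does not decide whether small periodic solutions of the unforced equation can break.
\end{remark}

\subsection{Background}

Whitham \cite{Wh} proposed his equation, the case $U=0$, in order to capture two features of water waves that the KdV equation lacks: peaking and breaking. Peaking is by now well understood. Ehrnstr\"om and Wahl\'en \cite{EW} constructed a highest wave with an exactly $C^{1/2}$ cusp, and Hildrum and Xue \cite{HX} obtained highest $C^\alpha$ waves for all the operators $|\mathrm D|^{-\alpha}$, $0<\alpha<1$. See \cite{EGV,Li} for convexity and for finer asymptotics at the crest. The exponent of these cusps fixes the size at which dispersion and nonlinearity balance: for $\alpha=\frac12$, a wave of length $\ell$ is critical when its height is about $\ell^{1/2}$.

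Singularity formation and breaking have been proved in \cite{CCG,Hu,SW,OP,BNR}, among other works. In those results the data are such that the nonlinearity dominates from the outset. For example, the recent criterion of Botelho, Nguyen and Roy \cite{BNR} for the Whitham equation on the line is $-\inf f'>C\|f'\|_\infty^{1/3}\|f'''\|_2^{1/6}$, which fails for small multiples of any given function. For small data, dispersion is instead known to lengthen the lifespan \cite{EWa}. To make a small wave break, one must bring it from the dispersive regime across the critical size, where there is no small parameter.

At sea, this is commonly done by a converging current, such as the one above an internal wave; see \cite{GH}, and \cite{MP} for fully nonlinear computations. The linear part of the process has been studied rigorously. Attracting trajectories send linear waves to high frequencies \cite{CS,RR}. Maspero and Murgante \cite{MM} used an effective transport field of this kind to obtain large growth of Sobolev norms in a quasilinear equation with sublinear dispersion, and \cite{LMMT} does so for water waves with constant vorticity. These results do not produce a singularity. We know of no earlier proof of breaking from data that are arbitrarily small in $C^\infty$ for an equation with the dispersion \eqref{eq:symbol}.

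\subsection{Contributions}

The current makes the mass $M=\int v^2$ grow exponentially. This alone does not imply breaking, because a steep wave might shift its mass to longer waves, which can carry more of it. The paper rules this out by means of
\begin{enumerate}
\item[i)] a trilinear inequality (Proposition~\ref{prop:tri}) that, together with a virial identity, bounds the cubic part of the energy by the quadratic part on time average, with a constant below the threshold dictated by scaling;
\item[ii)] a Lyapunov functional (Proposition~\ref{prop:lyap}) that remains effective however steep the solution is; and
\item[iii)] a growth-or-decay alternative (Lemma~\ref{lem:alt}) that leaves no exceptional data when the current is sinusoidal.
\end{enumerate}

Several ideas are borrowed. The virial identity is a weighted quartic relative of the K\'arm\'an--Howarth--Monin identity that Goldman, Josien and Otto \cite{GJO} used for the forced Burgers equation, following Golse and Perthame \cite{GP}. Limiting spectral transfer by two conserved quantities goes back to Fj\o rtoft \cite{Fj}. Our weighted estimates are positive-commutator estimates in the spirit of \cite{CS,MM,RR}, and item iii) is modelled on Simon's three-interval lemma \cite{Si}. The amplitude bound uses the classical semiconcavity argument for Hamilton--Jacobi equations \cite{CaS}; related one-sided H\"older estimates appear in \cite{MX}.

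\subsection{Outline of the analysis}

Let $\lambda=-U'(0)$. A wave gathered at $x=0$ has $M\approx e^{\lambda t}M(0)$. A single wave of critical size has $M\approx\ell^2$ and energy $H\approx\ell^{5/2}=M^{5/4}$. To stay at or below the critical size, the solution would therefore need its energy to grow at the rate $\frac54\lambda$. We prove that the energy of a smooth solution grows at a strictly smaller rate.

Section~\ref{sec:tri} contains the functional inequalities. In Section~\ref{sec:apriori} we construct the Lyapunov functional and bound the amplitude. In Section~\ref{sec:breaking} we show that exponential growth of the mass cannot last, and then prove the two theorems.

\section{Functional-analytic setting and a trilinear inequality}\label{sec:tri}

\subsection{Notation and elementary estimates}

We write $\av{\cdot}$ for the mean over $\T$ and normalise $L^p$ norms accordingly. For $v=\sum_{k\ne0}\hat v_ke^{ikx}$, the norm in $\dot H^s$ is given by $|v|_s^2=\sum|k|^{2s}|\hat v_k|^2$. All multipliers vanish at $k=0$. Put
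\[
\Lambda=|\mathrm D|^{1/2},\qquad A=\Lambda^{-1}\partial_x,\qquad L\partial_x=A+B .
\]
Then $A$ has symbol $i\omega(k)$ with $\omega(k)=\sgn(k)|k|^{1/2}$, and $B$ is skew-adjoint with symbol $O(1/|k|)$. We use the quadratic quantities
\[
M=\av{v^2},\qquad P=|v|_{-1/4}^2,\qquad N=|v|_{-1/2}^2,
\]
which satisfy $N\le P\le\sqrt{MN}\le M$, and the quartic quantity
\begin{equation}\label{eq:Q}
Q=2\av{v^3\Lambda v}-\tfrac32\av{v^2\Lambda v^2}=\frac1{4\sqrt{2\pi}}\int_0^\infty\av{(\Delta_hv)^4}\,h^{-3/2}\dd h ,
\end{equation}
where $\Delta_hv=v(\cdot+\frac h2)-v(\cdot-\frac h2)$. To see the second equality, note that
\begin{equation}\label{eq:int}
\int_0^\infty(1-e^{-sh}\cos kh)\,h^{-3/2}\dd h=\sqrt{2\pi}\,\Bigl(\sqrt{s^2+k^2}+s\Bigr)^{1/2},\qquad s\ge0 .
\end{equation}
The case $s=0$ gives $\av{f\Lambda g}=(2\sqrt{2\pi})^{-1}\int_0^\infty\av{\Delta_hf\,\Delta_hg}h^{-3/2}\dd h$, and it remains to use $2(y^3-z^3)(y-z)-\frac32(y^2-z^2)^2=\frac12(y-z)^4$.

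\begin{lemma}\label{lem:interp}
For $v$ with zero mean,
\[
\|v\|_4^2\lesssim(MQ)^{1/3},\qquad |\av{v^3}|\le\|v\|_3^3\lesssim M^{5/6}Q^{1/3},\qquad M^{3/2}\lesssim\sqrt{PQ}.
\]
\end{lemma}

\begin{proof}
For $\ell>0$ let $w(x)$ be the average of $v$ over $[x,x+\ell]$. Jensen's inequality and \eqref{eq:Q} give $\|v-w\|_4^4\lesssim\ell^{1/2}Q$. Since $|\hat w_k|\lesssim\min\{1,|\ell k|^{-1}\}|\hat v_k|$, we have $\|w\|_4^4\lesssim|w|_{1/4}^4\lesssim M^2/\ell$ and $\|w\|_2^2\lesssim\ell^{-1/2}P$. Hence
\[
\|v\|_4^4\lesssim\ell^{1/2}Q+M^2/\ell,\qquad M\lesssim\ell^{1/4}Q^{1/2}+\ell^{-1/2}P .
\]
Optimising in $\ell$ proves the first and third estimates. The second follows from $\|v\|_3^3\le M^{1/2}\|v\|_4^2$.
\end{proof}

For smooth real $g$, the symbolic calculus shows that $[\Lambda,g]$ has order $-\frac12$ and that $[A,g]-\frac12g'\Lambda^{-1}$ has order $-\frac32$. Since $\av{gvAv}=-\frac12\av{v[A,g]v}$, we obtain
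\begin{equation}\label{eq:comm}
\begin{gathered}
\av{gvAv}=-\tfrac14\av{g'v\Lambda^{-1}v}+O(N),\\
|\av{gv(A+B)v}|\lesssim P,\qquad \|[\Lambda,g]v\|_2^2\lesssim N .
\end{gathered}
\end{equation}

The Cauchy problem for \eqref{eq:main} is locally well posed in $H^s$, $s\geq2$, by the usual energy method, and a smooth solution continues for as long as its $H^2$ norm is bounded. Integration by parts gives
\[
M'=-\av{U'v^2},\qquad \av{v_{xx}^2}'=-5\av{v_xv_{xx}^2}+O(|v|_2^2).
\]
Three consequences will be used. With $\mu=\|U'\|_\infty$,
\begin{equation}\label{eq:crude}
|M'|\le\mu M .
\end{equation}
If $T_*<\infty$, then $v_x$ is unbounded from below. Finally, $T_*\gtrsim\log(1/|v(0)|_2)$ when the $\dot H^2$ norm $|v(0)|_2$ is small. We denote by $S(t)$ the solution group of the linear part of \eqref{eq:main}, which acts on every $\dot H^s$.

\subsection{The trilinear inequality}

For nonzero numbers with $k_1+k_2+k_3=0$, let $\xi=\min|k_j|/\max|k_j|\in(0,\frac12]$. Given a function $\tau$ of $\xi$, set
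\[
\Gamma_\tau=\sum_{k_1+k_2+k_3=0}\tau(\xi)\,\hat v_{k_1}\hat v_{k_2}\hat v_{k_3},
\]
so that $\Gamma_1=\av{v^3}$. Throughout this subsection, $p=\sqrt\xi$, $q=\sqrt{1-\xi}$ and $a=\sqrt3/2$. The symbol that will occur in the virial identity is
\begin{equation}\label{eq:sigma}
\sigma=\Bigl(\sum_j\omega(k_j)\Bigr)\Bigl(\sum_j\frac1{\omega(k_j)}\Bigr)=3-(p+q)-\frac2{1+p+q}.
\end{equation}
Let $\sigma_0=\sigma(\frac12)=5-3\sqrt2$.

\begin{proposition}[Trilinear inequality]\label{prop:tri}
For all smooth real $v$ with zero mean,
\[
|\Gamma_1+\Gamma_\sigma|^2\le11.8\,PQ\qquad\text{and}\qquad|\Gamma_\sigma-\sigma_0\Gamma_1|^2\le\tfrac14PQ .
\]
\end{proposition}

It is essential that the first constant be smaller than $12$. The proof takes three lemmas. Let $\mathcal B$ be the real Hilbert space of functions on $\R$ of the form
\[
b(z)=2\int_0^\infty\bigl(\cos\tfrac h2-\cos(z-\tfrac12)h\bigr)\phi(h)\dd h,\qquad \|b\|^2=4\sqrt{2\pi}\int_0^\infty\phi^2h^{3/2}\dd h<\infty .
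\]
Such functions satisfy $b(1-z)=b(z)$. Put $b^\sharp(\xi)=b(\xi)+b(1/\xi)+b(1/(1-\xi))$.

\begin{lemma}\label{lem:CS}
If $b\in\mathcal B$ and $b^\sharp=3\tau$, then $|\Gamma_\tau|\le\|b\|\sqrt{PQ}$.
\end{lemma}

\begin{proof}
For $n\ne0$ let $\beta_n=\sum_{k+l=n}b(k/n)\hat v_k\hat v_l$. Symmetrising in the three frequencies gives $\Gamma_\tau=\sum_n\beta_n\hat v_{-n}$. The $n$th Fourier coefficient of $(\Delta_hv)^2$ is
\[
c_n(h)=2\sum_{k+l=n}\bigl(\cos\tfrac{nh}2-\cos\tfrac{(k-l)h}2\bigr)\hat v_k\hat v_l,
\]
and so $\beta_n=\int_0^\infty c_n(h/|n|)\phi(h)\dd h$. By the Cauchy--Schwarz inequality,
\[
|n|^{1/2}|\beta_n|^2\le\int_0^\infty\phi^2h^{3/2}\dd h\int_0^\infty|c_n(h)|^2h^{-3/2}\dd h .
\]
Summing and using \eqref{eq:Q}, we get $\sum|n|^{1/2}|\beta_n|^2\le\|b\|^2Q$. A second application of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We must now solve $b^\sharp=3\tau$ with a nearly minimal norm. Let $D(z)=z^2-z+1$, and let $\rho$ be the Cauchy distribution with density $a/(\pi D(z))$. This is the harmonic measure of the upper half-plane at $e^{i\pi/3}$. It is invariant under $z\mapsto1-z$ and $z\mapsto1/z$, and $\int\cos((z-\frac12)h)\dd\rho=e^{-ah}$. Let $b_*\in\mathcal B$ correspond to
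\[
\phi_*(h)=(2\pi)^{-1/2}\bigl(\cos\tfrac h2-e^{-ah}\bigr)h^{-3/2}.
\]
Fubini's theorem and \eqref{eq:int} give
\begin{equation}\label{eq:bstar}
\begin{gathered}
(b_*,b)_{\mathcal B}=2\int b\dd\rho,\qquad \|b_*\|^2=4K_*,\qquad K_*=\tfrac12+\sqrt3-\sqrt{2\sqrt3}>0.3708,\\
b_*(z)=\sqrt{|z|}+\sqrt{|1-z|}+\sqrt3-2\bigl(\sqrt{D(z)}+a\bigr)^{1/2}.
\end{gathered}
\end{equation}
In particular, $b_*^\sharp(\frac12)=b_*(\frac12)+2b_*(2)>2.359$. We write $\bar\tau$ for the $\rho$-average of $\tau$, evaluated on the triple $(z,1-z,-1)$.

\begin{lemma}\label{lem:res}
Let $\gamma=3\tau(\frac12)/b_*^\sharp(\frac12)$, and suppose that $\varrho=3\tau-\gamma b_*^\sharp$ is Lipschitz in $p$ with constant $\ell$. Then
\[
|\Gamma_\tau|^2\le\bigl(4\gamma\bar\tau-4K_*\gamma^2+0.088\,\ell^2\bigr)PQ\le\bigl(\bar\tau^2/K_*+0.088\,\ell^2\bigr)PQ .
\]
\end{lemma}

\begin{proof}
Define $r(z)=\varrho(1/z)$ for $z\ge2$, $r=0$ on $[-1,2]$, and $r(1-z)=r(z)$. As $\varrho(\frac12)=0$, the function $r$ is Lipschitz, and $r^\sharp=\varrho$. Inverting the sine transform shows that $r$ corresponds to
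\[
\phi(h)=\frac1{\pi h}\int_2^\infty r'(z)\sin\bigl((z-\tfrac12)h\bigr)\dd z .
\]
Since $\int_0^\infty\cos(kh)h^{-1/2}\dd h=(\pi/2|k|)^{1/2}$, this yields
\[
\|r\|^2=\frac2\pi\int_2^\infty\!\!\int_2^\infty r'(z)r'(y)\bigl(|z-y|^{-1/2}-(z+y-1)^{-1/2}\bigr)\dd z\dd y .
\]
The kernel is positive, and it increases if $z+y-1$ is replaced by $z+y$. Substituting $z=1/\xi$, $y=1/\xi'$ and using $|\varrho'(\xi)|\le\ell/(2\sqrt\xi)$, we find
\[
\|r\|^2\le\frac{\ell^2}{2\pi}\int_0^{1/2}\!\!\int_0^{1/2}\bigl(|\xi-\xi'|^{-1/2}-(\xi+\xi')^{-1/2}\bigr)\dd\xi\dd\xi'=\frac{2(\sqrt2-1)}{3\pi}\,\ell^2\le0.088\,\ell^2 .
\]
Now $b=\gamma b_*+r$ satisfies $b^\sharp=3\tau$, so $\int b\dd\rho=\bar\tau$ by the invariance of $\rho$. By \eqref{eq:bstar},
\[
\|b\|^2=2\gamma(b_*,b)_{\mathcal B}-\gamma^2\|b_*\|^2+\|r\|^2=4\gamma\bar\tau-4K_*\gamma^2+\|r\|^2 ,
\]
and Lemma~\ref{lem:CS} applies.
\end{proof}

\begin{lemma}\label{lem:deriv}
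For $0<\xi\le\frac12$,
\[
-\tfrac12\le\frac{\mathrm d\sigma}{\mathrm dp}\le0\qquad\text{and}\qquad-2.41\le\frac{\mathrm db_*^\sharp}{\mathrm dp}\le1.92 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, $-\mathrm d\sigma/\mathrm dp=(1-2(1+p+q)^{-2})(1-p/q)\geq0$. The first factor is at most $1-2(2+p)^{-2}\le(1+p)/2$, and the second is at most $1-p$. This proves the first claim.

For $0<z<1$ set
\[
g(z)=\frac{1-z/2}{\sqrt D\,(\sqrt D+az)^{1/2}}=\frac{(\sqrt D-az)^{1/2}}{\sqrt D},\qquad D=D(z)\in[\tfrac34,1].
\]
Differentiating the three terms of $b_*^\sharp$ gives $\mathrm db_*^\sharp/\mathrm dp=I_1-I_2+I_3$, where
\[
I_1=1-\frac pq+\frac{p(1-2\xi)}{\sqrt{D(\xi)}\,(\sqrt{D(\xi)}+a)^{1/2}},\quad
I_2=\frac{1+q^{-1}-2g(\xi)}\xi,\quad
I_3=\frac{1+p-2p\,g(1-\xi)}{q^3}.
\]
By convexity, $1+\xi/2\le q^{-1}\le1+0.829\,\xi$ and $q^{-3}\le1+3.66\,\xi$.

The denominator of the last term in $I_1$ exceeds $1$. Hence $0\le I_1\le1-2.5p^3$.

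Since $\sqrt D-D\le(1-D)/2\le z/2$, the second formula for $g$ gives $g(z)^2\le1-(a-\frac12)z$, so that $2g(z)\le2-(a-\frac12)z$. The first formula gives $2g(z)\ge2-(1+a)z$. Therefore $a\le I_2\le2.7$.

From $g\le1$ we get $I_3\ge1-p\ge0.29$, and the lower bound $-2.41$ follows. In the other direction,
\[
2g(1-\xi)\ge\frac{1+\xi}{\sqrt{1+a-a\xi}}\ge(\sqrt3-1)(1+\xi)(1+0.232\,\xi)\ge0.732+0.9\,\xi .
\]
Thus $I_3\le(1+3.66p^2)(1+0.268p-0.9p^3)$, and
\[
I_1-I_2+I_3\le1.134+0.268p+3.66p^2-2.419p^3-3.294p^5 .
\]
Here $0.268p\le0.19$. By the inequality of arithmetic and geometric means, $2.419p^3+3.294p^5\ge5.64p^4$, and $3.66p^2-5.64p^4\le0.594$. The sum is at most $1.92$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
We have $\sigma=3+\sum_{i\ne j}\omega(k_i)/\omega(k_j)$. By invariance, each of the six quotients has $\rho$-average $-\int\omega\dd\rho$. For the branch of the square root that is analytic in the upper half-plane, $\int\sqrt z\dd\rho=e^{i\pi/6}$. Hence $\int\omega\dd\rho=\cos\frac\pi6-\sin\frac\pi6$, and $\bar\sigma=6-3\sqrt3$.

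Take $\tau=1+\sigma$. Then $\bar\tau=7-3\sqrt3$, so $\bar\tau^2/K_*<8.78$, and $0<\gamma<2.24$. By Lemma~\ref{lem:deriv},
\[
|\mathrm d\varrho/\mathrm dp|\le\max\{1.5+2.24\cdot1.92,\ 2.24\cdot2.41\}<5.81 .
\]
Lemma~\ref{lem:res} gives the constant $8.78+0.088\cdot5.81^2<11.8$. For $\tau=\sigma-\sigma_0$ we have $\gamma=0$ and $\ell=1.5$, which gives $0.198<\frac14$.
\end{proof}

\section{A priori properties of smooth solutions}\label{sec:apriori}

We call a current \emph{admissible} if $U(0)=0$, $\lambda:=-U'(0)>0$, and there is $\lambda_1<\lambda$ such that
\begin{enumerate}
\item[(A1)] $U\chi'-U'\chi\le\lambda_1\chi$ for some smooth function $\chi\eqsim1-\cos x$;
\item[(A2)] $N(S(t)f)\lesssim e^{\lambda_1t}N(f)$ for all $f$ and $t\ge0$.
\end{enumerate}

\begin{lemma}\label{lem:adm}
The currents in Theorems~\ref{thm:all} and~\ref{thm:general} are admissible. If $U=-\lambda\sin x$, then $S(t)$ preserves $N$.
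\end{lemma}

\begin{proof}
For $\chi=(1-\cos x)e^{\varphi}$ we have $(U\chi'-U'\chi)/\chi=g+U\varphi'$, where $g=U\cot\frac x2-U'$ is smooth. Now $g(0)=-\lambda$, and $g=-U'<\lambda$ at the other zeros of $U$. Since $U$ changes sign, there is a smooth $w>0$ with $\av{wU}=0$. Taking $\varphi'=-KwU$ with $K$ large gives $\max(g+U\varphi')<\lambda$, which is (A1).

Along the linear flow,
\[
N'=2i\sum_{kl>0}\sgn(k)\,\hat U_{-k-l}\,\hat v_k\hat v_l .
\]
This vanishes for the sinusoid, because $|k+l|\ge2$. For $U=\varepsilon U_0$, put
\[
N_1=2\sum_{kl>0}\frac{\hat U_{-k-l}\,\hat v_k\hat v_l}{|k|m(k)+|l|m(l)} .
\]
Its coefficients are $O(\varepsilon)$ and decay rapidly in $|k|+|l|=|k+l|$. Thus $N_1=O(\varepsilon N)$. The dispersive part of $N_1'$ cancels $N'$, so $(N+N_1)'=O(\varepsilon^2N)$. As $\lambda=\varepsilon|U_0'(0)|$, this proves (A2) for small $\varepsilon$.
\end{proof}

From now on $U$ is admissible. We introduce
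\[
H=\tfrac12P+\tfrac16\Gamma_1,\qquad W=\av{\chi v^2},\qquad F=3\av{v^2A^{-1}v},\qquad Y=P+Q+W .
\]
Here $H$ is the energy, $W$ measures the mass away from $x=0$, and $F$ is the virial functional. Cubic errors will be bounded by $R=\|v\|_4^2(P+W)^{1/2}$. By Lemma~\ref{lem:interp},
\begin{equation}\label{eq:R}
R\lesssim M^{1/3}Y^{5/6},\qquad\text{so that}\qquad R\le\eta Y+C_\eta M^2\quad\text{for every }\eta>0 .
\end{equation}

\begin{lemma}\label{lem:ident}
Every smooth solution satisfies $|F|\lesssim R$ and
\begin{align}
H'&=\lambda\bigl(\tfrac14P+\tfrac13\Gamma_1\bigr)+O\bigl(\sqrt{WN}+N+R\bigr),\label{eq:H}\\
W'&\le\lambda_1W+O(P+R),\label{eq:W}\\
F'&=Q-\Gamma_\sigma+O(R),\label{eq:F}\\
M'&=\lambda M+O\bigl(\sqrt{MW}\bigr).\label{eq:M}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
H'&=\av{UvAv}-\tfrac13\av{U'v^3}-\tfrac12\av{v^2Bv},\\
W'&=\av{(U\chi'-U'\chi)v^2}+\tfrac23\av{\chi'v^3}-2\av{\chi v(A+B)v}.
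\end{align*}
Since $|U'+\lambda|+|\chi'|\lesssim\sqrt\chi$, the estimates \eqref{eq:H}, \eqref{eq:W} and \eqref{eq:M} follow from \eqref{eq:comm} and the Cauchy--Schwarz inequality. Also $|F|\le3\|v\|_4^2N^{1/2}$.

To compute $F'$, we treat the four terms of $v_t=-vv_x-Av-(Uv)_x-Bv$ in turn, noting that $A^{-1}\partial_x=\Lambda$. The first contributes $2\av{v^3\Lambda v}-\frac32\av{v^2\Lambda v^2}=Q$. The symmetric symbol of $F$ is $\sum_j1/(i\omega(k_j))$, so the second contributes $-\Gamma_\sigma$. The last two contribute
\[
-3\av{v^2(U'A^{-1}v+[\Lambda,U]v)}-6\av{v\,Bv\,A^{-1}v}-3\av{v^2A^{-1}Bv}.
\]
This is $O(R)$ by \eqref{eq:comm} and the bound $\|Bv\|_\infty\lesssim\|v\|_2$.
\end{proof}

We next combine these identities. The point of the following result is that $\theta<\frac54\lambda$.

\begin{proposition}[Lyapunov functional]\label{prop:lyap}
There are constants $0<\kappa<\lambda<\theta<\frac54\lambda$ and a functional $E$ such that every smooth solution with $M\le1$ satisfies
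\begin{align}
E'&\le\kappa E+CM^{5/4},\label{eq:slow}\\
E'&\le\theta E+CM^2.\label{eq:fast}
\end{align}
If the solution is defined on $I=[t-1,t+1]$, and $I'=[t-\frac12,t+\frac12]$, then
\begin{gather}
\int_{I'}Y\dd s\lesssim\max_I E_++M(t)^2,\label{eq:coer}\\
\int_{I'}Y\dd s\lesssim M(t),\qquad \min_{I'}E\le CM(t),\label{eq:start}
\end{gather}
where $E_+=\max\{E,0\}$. For the linear flow one has
\begin{equation}\label{eq:linW}
W(S(t)f)\lesssim e^{\kappa t}\bigl(P(f)+W(f)\bigr),\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We first remove the quadratic error in \eqref{eq:H}. Fix $\kappa_0$ and $\kappa$ with $\max\{\lambda_1,\frac34\lambda\}<\kappa_0<\kappa<\lambda$. Given $\eta>0$, that error is at most $\eta(\kappa_0-\lambda_1)W+KN$ for some $K=K(\eta)$. Let $\Pi$ be the projection onto $|k|\le k_0$, and set
\[
G=\eta W+G_0,\qquad G_0=K\int_0^{s_0}e^{-\kappa_0s}N(\Pi S(s)v)\dd s .
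\]
Then
\[
G_0'=\kappa_0G_0-KN(\Pi v)+Ke^{-\kappa_0s_0}N(\Pi S(s_0)v)+O(R).
\]
The last term comes from the nonlinearity. It is $O(MN^{1/2})$, with a constant depending on $K$, $k_0$ and $s_0$, because $|(v^2)_x|_{-2}\lesssim M$ and $\Pi$ has finite rank. Choose $k_0$ so that $KN(v-\Pi v)\le\eta P$. Using (A2), choose $s_0$ so that the third term is at most $\eta P$. Together with \eqref{eq:H} and \eqref{eq:W}, this gives
\begin{equation}\label{eq:HG}
(H+G)'\le\lambda\bigl(\tfrac14P+\tfrac13\Gamma_1\bigr)+\kappa_0G+C\eta P+C_\eta R,
\end{equation}
where $C$ does not depend on $\eta$. Note that $\eta W\le G\le C_\eta(P+W)$. For the linear flow the cubic terms are absent, so $(\frac12P+G)'\le\kappa_0(\frac12P+G)$ when $\eta$ is small. This proves \eqref{eq:linW}.

Now define
\[
E=H+G-\tfrac\lambda8F .
\]
By \eqref{eq:F} and \eqref{eq:HG}, for $\kappa\le r\le\frac54\lambda$,
\begin{equation}\label{eq:master}
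E'-rE\le\Bigl[\bigl(\tfrac\lambda4-\tfrac r2\bigr)P+\bigl(\tfrac\lambda3-\tfrac r6\bigr)\Gamma_1+\tfrac\lambda8(\Gamma_\sigma-Q)\Bigr]-(r-\kappa_0)G+C\eta P+C_\eta R .
\end{equation}
When $r=\frac54\lambda$, the bracket equals $\frac\lambda8(\Gamma_1+\Gamma_\sigma-3P-Q)$. Proposition~\ref{prop:tri} gives
\[
\Gamma_1+\Gamma_\sigma\le2.98P+0.99Q,
\]
and it also implies $|\Gamma_1|\lesssim P+Q$. Hence, for some $r=\theta$ slightly below $\frac54\lambda$, the bracket is at most $-c(P+Q)$. When $r=\kappa$, the second inequality of Proposition~\ref{prop:tri} and Lemma~\ref{lem:interp} bound the bracket by
\[
-\tfrac\lambda8\cdot\tfrac34(P+Q)+C|\Gamma_1|\le-c(P+Q)+CM^{5/4}.
\]
In both cases $c$ is independent of $\eta$. We fix $\eta$ with $C\eta\le c/2$ and absorb $R$ in \eqref{eq:master} by means of \eqref{eq:R}. This proves \eqref{eq:slow} and \eqref{eq:fast}.

The second inequality of Proposition~\ref{prop:tri} also gives
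\[
6\sigma_0H+Q-\Gamma_\sigma=3\sigma_0P+Q-(\Gamma_\sigma-\sigma_0\Gamma_1)\ge\tfrac34(P+Q).
\]
By \eqref{eq:R} and \eqref{eq:F}, it follows that $cY\le6\sigma_0E+F'+CM^2$. Multiply by $\zeta(s)=(1-(s-t)^2)^6$ and integrate over $I$, where $M\eqsim M(t)$ by \eqref{eq:crude}. Since $|\zeta'F|\lesssim M^{1/3}(\zeta Y)^{5/6}$, Young's inequality yields
\[
\int_I\zeta Y\dd s\lesssim\int_I\zeta E_+\dd s+M(t)^2 ,
\]
which proves \eqref{eq:coer}. Finally, $E_+\lesssim M+M^{5/6}Q^{1/3}$ by Lemma~\ref{lem:interp}. Inserting this and absorbing $Q$ gives $\int_I\zeta Y\dd s\lesssim M(t)$. Consequently $\int_I\zeta E_+\dd s\lesssim M(t)$ as well, and \eqref{eq:start} follows.
\end{proof}

It remains to bound the amplitude. We first show that, at small scales, a smooth solution is no steeper than a fixed multiple of the cusps in \cite{EW,HX}.

\begin{lemma}\label{lem:holder}
Let $v$ be a smooth solution on $[0,T]$, and let $d(t)=\min\{t,T-t,1\}$. Then, for $0<t<T$ and $h>0$,
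\[
\|\Delta_hv(t)\|_\infty\lesssim h^{1/2}+h/d(t),
\]
with a constant independent of $v$ and $T$.
\end{lemma}

\begin{proof}
Let $K<\infty$ be the best constant for the given solution. Put $u=U+v$ and $V=Lv-\frac12U^2$. By \eqref{eq:main}, there is a function $\psi$ on $[0,T]\times\R$ with $\psi_x=u$ and $\psi_t=-\frac12u^2-V$. Along any path $y(s)$,
\[
\frac{\mathrm d}{\mathrm ds}\psi(s,y(s))\le\tfrac12\dot y^2-V(s,y(s)),
\]
with equality when $\dot y=u$. Let $X$ be the characteristic through $(t,x)$. Compare it with the two paths $X(s)\pm h(1-|s-t|/r)$, first on $[t-r,t]$ and then on $[t,t+r]$. The first comparison bounds the second difference $\Delta_h^2\psi(t,x)$ from above, and the second bounds it from below:
\[
|\Delta_h^2\psi(t,x)|\le\frac{h^2}r+r\sup_{|s-t|\le r,\ h'\le h}\|\Delta_{h'}^2V(s)\|_\infty .
\]
Take $r=\eta\min\{h^{1/2},d\}$, where $d=d(t)$ and $\eta\le\frac12$. Then $d(s)\ge d/2$. The Littlewood--Paley piece of $Lv(s)$ at frequency $n$ is $O(K(n^{-1}+n^{-3/2}/d))$. Summing against $\min\{1,n^2h^2\}$ shows that the supremum is $O((1+K)(h+h^{3/2}/d))$. Therefore
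\[
\|\Delta_h^2\psi(t)\|_\infty\lesssim(\eta^{-1}+\eta K)(h^{3/2}+h^2/d).
\]
The one-sided difference quotients of $\psi$ with steps $h$ and $h/2$ differ by at most $\|\Delta_{h/2}^2\psi\|_\infty/h$. Summing over dyadic steps, we see that both $u(x)$ and $u(x+h)$ lie within $C(\eta^{-1}+\eta K)(h^{1/2}+h/d)$ of $(\psi(x+h)-\psi(x))/h$. Thus $K\lesssim\eta^{-1}+\eta K$, and a small choice of $\eta$ gives $K\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:amp}
If $v$ is a smooth solution on $[0,T]$ and $M_*=\max M$ is sufficiently small, then $\max_t\|v(t)\|_\infty\lesssim\|v(0)\|_\infty+M_*^{1/4}$, uniformly in $T$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=\max_t\|v(t)\|_\infty$ and $r_0=M_*^{1/4}$. If $d(t)\ge r_0$, we compare $v$ with its average over an interval of length $r_0^2$. Lemma~\ref{lem:holder} then gives $\|v(t)\|_\infty\lesssim r_0$.

The other times in $(0,T)$ are covered by intervals on which $r/2\le d\le r$, where $r=2^{-j}r_0$, with at most two intervals for each $j\ge0$. On such an interval let $w=\varphi*v$, where $\varphi$ is a standard mollifier of width $r^2$. By Lemma~\ref{lem:holder}, $v$ oscillates by $O(r)$ at that scale, so $\|v-w\|_\infty\lesssim r$ and $\|w_x\|_\infty\lesssim1/r$. Moreover,
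\begin{align*}
w_t+(U+w)w_x=-Lw_x&+\int\varphi'(y)\bigl(U(x)-U(x-y)\bigr)v(x-y)\dd y\\
&-\tfrac12\int\varphi'(y)\bigl(v(x-y)-w(x)\bigr)^2\dd y .
\end{align*}
Since $\|Lw_x\|_\infty^2\lesssim\|w\|_\infty\|w_x\|_\infty$, the right-hand side is $O(\sqrt{\mathfrak m/r}+\mathfrak m+1)$. Hence $\|v\|_\infty$ increases by at most $C(\sqrt{r\mathfrak m}+r\mathfrak m+r)$ during the interval. Summing over $j$ gives
\[
\mathfrak m\le\|v(0)\|_\infty+C(\sqrt{r_0\mathfrak m}+r_0\mathfrak m+r_0),
\]
and the claim follows for small $r_0$.
\end{proof}

\section{Breaking analysis}\label{sec:breaking}

Since $\theta<\frac54\lambda$, we may fix a rate $\nu$ with
\[
\max\{\kappa,\tfrac45\theta\}<\nu<\lambda .
\]
We say that a solution \emph{grows} on an interval, with constant $K$, if
\[
M(s)\le Ke^{-\nu(t-s)}M(t)\qquad\text{for all }s\le t\text{ in that interval.}
\]
The central step is that a smooth solution cannot grow for long.

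\begin{proposition}[Limit to growth]\label{prop:growth}
For each $K\ge1$ there are $\delta_K,c,C>0$ with the following property. If a smooth solution grows on $[0,T]$ with constant $K$, and $M\le\delta_K$ there, then
\begin{equation}\label{eq:limit}
M(T)\le Ce^{-cT}\qquad\text{and}\qquad M(T)\le CM(0)^c .
\end{equation}
In addition, for $3\le t\le T-1$,
\begin{equation}\label{eq:conc}
\int_{t-1/2}^{t+1/2}W\dd s\le C\bigl(e^{-(\nu-\kappa)t}+M(t)^{1/4}\bigr)M(t).
\end{equation}
\end{proposition}

\begin{proof}
We take $\delta_K\le1$ and may assume $T\geq4$. By \eqref{eq:start}, there is a time in $[\frac12,\frac32]$ at which $E\le CM(0)$. Integrate \eqref{eq:slow} from that time. As $\frac54\nu>\kappa$, the growth condition gives
\begin{equation}\label{eq:first}
E_+(t)\lesssim e^{\kappa t}M(0)+M(t)^{5/4}\lesssim\bigl(e^{-(\nu-\kappa)t}+M(t)^{1/4}\bigr)M(t),\qquad 2\le t\le T .
\end{equation}
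Together with \eqref{eq:coer}, this proves \eqref{eq:conc}.

It suffices to prove the first estimate in \eqref{eq:limit} for large $T$. Fix $\beta\in(0,1)$ with $\theta\beta<(\nu-\kappa)(1-\beta)$, and let $t_1=(1-\beta)T$. Then $M(t_1)\lesssim e^{-\nu\beta T}$. We use \eqref{eq:first} at time $t_1$ and integrate \eqref{eq:fast} from there. Since $2\nu>\theta$, we obtain for $T-2\le t\le T$ that
\[
E_+(t)\lesssim e^{\theta\beta T}\bigl(e^{-(\nu-\kappa)(1-\beta)T}+e^{-\frac54\nu\beta T}\bigr)+M(T)^2\lesssim e^{-cT}+M(T)^2 .
\]
The last step uses $\theta<\frac54\nu$. On the other hand, $M^{3/2}\lesssim Y$ by Lemma~\ref{lem:interp}. Thus \eqref{eq:coer}, at time $T-1$, gives
\[
M(T)^{3/2}\lesssim e^{-cT}+M(T)^2 .
\]
For small $\delta_K$ the last term can be absorbed, which proves the first estimate. The second follows, with a smaller $c$, by taking a weighted geometric mean of the first and $M(T)\le e^{\mu T}M(0)$.
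\end{proof}

A nonzero solution as in Proposition~\ref{prop:growth} has $M(0)\le KM(T)\lesssim e^{-cT}$, and so
\begin{equation}\label{eq:time}
T\lesssim1+\log(1/M(0)).
\end{equation}
Both theorems are therefore reduced to showing that solutions do grow.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the linear solution $S(t)f$, the estimates \eqref{eq:M} and \eqref{eq:linW} give
\[
\bigl|(e^{-\lambda t/2}M^{1/2})'\bigr|\lesssim e^{-(\lambda-\kappa)t/2}\bigl(P(f)+W(f)\bigr)^{1/2}.
\]
Hence $n(f)=\lim_{t\to\infty}e^{-\lambda t/2}\|S(t)f\|_2$ exists and defines a continuous seminorm on the zero-mean functions in $L^2$, with
\[
\bigl|n(f)-\|f\|_2\bigr|\lesssim\bigl(P(f)+W(f)\bigr)^{1/2}.
\]
If $f$ is supported close to $x=0$ and oscillates rapidly, the right-hand side is much smaller than $\|f\|_2$. Thus $Z=\{f:n(f)=0\}$ is a proper closed subspace.

Let $f\notin Z$ be smooth. Then $\|S(t)f\|_2^2\eqsim e^{\lambda t}$, so the linear solution grows on $[0,\infty)$ with some constant $K_1$. Put $K=3K_1e^{3\mu}$, and let $v$ be the solution of \eqref{eq:main} with $v(0)=\delta f$. Suppose that
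\begin{equation}\label{eq:boot}
v\text{ grows on }[0,T]\text{ with constant }K,\qquad M\le\delta_1\text{ on }[0,T].
\end{equation}
By \eqref{eq:M}, $(\log M)'\ge\lambda-C\sqrt{W/M}$. In view of \eqref{eq:conc}, we can fix $\delta_1\le\delta_K$ and $T_1$, independently of $\delta$ and $T$, so that \eqref{eq:boot} implies
\[
M(t+1)\ge e^\nu M(t)\qquad\text{for }T_1\le t\le T-\tfrac32 .
\]
By \eqref{eq:crude}, the solution then grows on $[T_1,T]$ with constant $e^{3\mu}$. On the fixed interval $[0,T_1]$, energy estimates show that $v/\delta\to S(t)f$ uniformly in $L^2$ as $\delta\to0$. So $v$ grows there with constant $2K_1$ when $\delta$ is small. Altogether, $v$ grows on $[0,T]$ with constant $\frac23K$. Moreover, \eqref{eq:limit} gives $M\lesssim\delta^{2c}$, so $M\le\delta_1/2$ for small $\delta$.

By continuity, \eqref{eq:boot} holds for every $T<T_*$. Then \eqref{eq:time} gives $T_*\lesssim\log(1/\delta)$, and Lemma~\ref{lem:amp} gives the amplitude bound. The behaviour of $v_x$ and the lower bound on $T_*$ were noted after \eqref{eq:crude}.
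\end{proof}

For the rest of the section, $U=-\lambda\sin x$, so that $\mu=\lambda$. The equation is now invariant under $v(t,x)\mapsto v(-t,\pi-x)$. Let $M_\pm=\av{(1\pm\cos x)v^2}$. The computation of $W'$ in Lemma~\ref{lem:ident} gives
\[
M_\pm'=\pm(\lambda M_\pm+J),\qquad J=J_0(v)-\tfrac23\av{v^3\sin x},\qquad J_0(v)=-2\av{\cos x\cdot v(A+B)v},
\]
and $|J_0|\lesssim P$ by \eqref{eq:comm}. Since $M_++M_-=2M$, it follows that
\begin{equation}\label{eq:two}
e^{-\lambda T}\bigl(M_+(T)+M_-(-T)\bigr)=2M(0)+\int_{-T}^Te^{-\lambda|t|}J\dd t .
\end{equation}
For the linear solution $S(t)f$ the same identity holds with $J_0$ in place of $J$. We denote the value of either side by $\Phi_T(f)$ in that case.

\begin{lemma}\label{lem:lin}
There is $c_0>0$ such that $\Phi_T(f)\ge c_0M(f)$ for all $f$ and all sufficiently large $T$.
\end{lemma}

\begin{proof}
As $S(t)$ preserves $N$, we have $|J_0(S(t)f)|\lesssim e^{\lambda|t|/2}\sqrt{M(f)N(f)}$. Hence $\Phi_T$ converges, uniformly on the unit ball of $L^2$, to a nonnegative quadratic form $\Phi$ with
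\begin{equation}\label{eq:Phi}
|\Phi-2M|\lesssim\sqrt{MN}.
\end{equation}
The embedding $L^2\subset\dot H^{-1/2}$ is compact, so $\Phi$ is a compact perturbation of $2M$. It therefore suffices to show that $\Phi(f)=0$ implies $f=0$.

If $\Phi(f)=0$, then both terms on the left of \eqref{eq:two} tend to zero as $T\to\infty$. Thus $\Phi(S(t)f)=0$ for every $t$, and \eqref{eq:Phi} gives $M(S(t)f)\lesssim N(f)$. The orbit of $f$ is then precompact in $\dot H^{-1/2}$, where $S(t)$ is unitary. By Wiener's theorem, $f$ lies in the closed span of the eigenvectors of the complexified group. We show that there are none.

Suppose that $S(t)w=e^{-i\Omega t}w$ with $\Omega\in\R$. Then $y_k=i^k\hat w_k$ satisfies $y_0=0$ and
\[
y_{k+1}+y_{k-1}=2c_ky_k,\qquad c_k=\frac{m(k)-\Omega/k}\lambda,\qquad k\ge1 .
\]
By \eqref{eq:symbol}, $c_k\to0$ and $\sum|c_{k+1}-c_k|<\infty$. The recurrence shows that
\begin{align*}
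e_k&:=|y_k|^2+|y_{k-1}|^2-2c_k\operatorname{Re}(y_k\bar y_{k-1})\\
&\phantom{:}=|y_{k+1}|^2+|y_k|^2-2c_k\operatorname{Re}(y_{k+1}\bar y_k).
\end{align*}
For large $k$ we thus have $e_k\eqsim|y_k|^2+|y_{k-1}|^2$ and $|e_{k+1}-e_k|\lesssim|c_{k+1}-c_k|e_k$. Unless $y$ vanishes identically, $e_k$ has a positive limit, which contradicts $\sum|y_k|^2/k<\infty$. The negative frequencies are treated by complex conjugation. Hence $w=0$.
\end{proof}

\begin{lemma}[Growth in one time direction]\label{lem:alt}
There are $T_0,\delta_0>0$ such that every smooth solution on $[-T_0-1,T_0+1]$ with $M(0)\le\delta_0$ satisfies
\[
\max\{M(T_0),M(-T_0)\}\ge e^{\nu T_0}M(0).
\]
\end{lemma}

\begin{proof}
Fix $T_0$ so large that Lemma~\ref{lem:lin} applies and $c_0e^{\lambda T_0}\ge8e^{\nu T_0}$. Let $f=v(0)$ and $M_0=M(0)$. For $|t|\le T_0$, Duhamel's formula gives $|v-S(t)f|_{-2}\lesssim M_0$, while $\|v-S(t)f\|_2\lesssim M_0^{1/2}$. By interpolation, $|v-S(t)f|_{-1/4}\lesssim M_0^{9/16}$, and so
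\[
|J_0(v)-J_0(S(t)f)|\lesssim M_0^{17/16}.
\]
Lemma~\ref{lem:interp} and \eqref{eq:start} give $\int_{-T_0}^{T_0}\|v\|_3^3\dd t\lesssim M_0^{7/6}$. The right-hand side of \eqref{eq:two} is therefore $\Phi_{T_0}(f)+O(M_0^{17/16})$, which is at least $\frac12c_0M_0$ for small $\delta_0$. Thus $M_+(T_0)+M_-(-T_0)\ge4e^{\nu T_0}M_0$, and the claim follows from $M_\pm\le2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $M_0=\|f\|_2^2$ be small. By \eqref{eq:crude}, $M(t)>0$ for all $t<T_*$, and there is nothing to prove about $M$ if $T_*\le1$. Otherwise put $t_n=1+nT_0$ and $a_n=M(t_n)$ whenever $t_n<T_*$. All growth constants below depend only on $\lambda$ and $T_0$.

We first bound the length of an initial period of decay. Suppose that $a_{j-1}\ge e^{\nu T_0}a_j$ for $1\le j\le n$. The reflected solution $v(t_n-t,\pi-x)$ then grows on $[0,t_n]$, and its mass is $O(M_0)$ there. Proposition~\ref{prop:growth} gives $M_0\lesssim e^{-ct_n}$. Hence there is a largest such index $n_0\ge0$, and
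\begin{equation}\label{eq:turn}
t_{n_0}\lesssim\log(1/M_0),\qquad M\lesssim M_0\text{ on }[0,t_{n_0}],\qquad a_{n_0}\ge e^{-\lambda t_{n_0}}M_0\ge M_0^C .
\end{equation}

After $t_{n_0}$ the solution grows. Indeed, let $n>n_0$ satisfy $t_{n+1}+1<T_*$ and $a_n\le\delta_0$. If $a_{n-1}<e^{\nu T_0}a_n$, then Lemma~\ref{lem:alt} gives $a_{n+1}\ge e^{\nu T_0}a_n$. The premise holds for $n=n_0+1$ by maximality, and the conclusion implies the premise for $n+1$. We use \eqref{eq:crude} between the times $t_n$ and on the stretches of bounded length at either end. It follows that $v$ grows on $[t_{n_0},t]$ with a fixed constant $K$, for every $t<T_*$ such that $M\le\delta_0$ on that interval.

As long as $M\le\min\{\delta_0,\delta_K\}$, Proposition~\ref{prop:growth} now gives $M(t)\lesssim a_{n_0}^c\lesssim M_0^c$. For small $M_0$ this improves the assumption, so the bound holds up to $T_*$. By \eqref{eq:time} and \eqref{eq:turn},
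\[
T_*\le t_{n_0}+C\log(1/a_{n_0})\lesssim\log(1/M_0).
\]
Lemma~\ref{lem:amp} gives the amplitude bound. Since $T_*<\infty$, the slope is unbounded from below, and the solution breaks.
\end{proof}

\section{Conclusion}

For the dispersion of gravity waves, an arbitrarily weak converging current destroys small-data global regularity on the circle, and a sinusoidal current breaks every sufficiently small nonzero wave of zero mean. The reason is a competition between two rates. The scaling of the highest wave requires the energy to grow like $M^{5/4}$, and the virial identity allows a smooth solution strictly less.

Two questions are left open. One is the range of orders: for $|\mathrm D|^{-\alpha}$ the argument calls for an analogue of Proposition~\ref{prop:tri} with a sufficiently small constant, and we have proved this only for $\alpha=\frac12$. The other is the case $U=0$. Resonant waves can generate a converging drift of their own, as in \cite{MM,LMMT}. In the Whitham equation, however, such a drift would come with a much larger oscillating strain, which our Lyapunov functional does not control.

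\end{document}
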